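\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.15em,itemsep=0.15em,topsep=0.35em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\capa}{\operatorname{cap}}

\title{An Entire Function That Defines the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1997, Zilber conjectured that every subset of the plane definable in
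the complex exponential field is countable or has countable complement.
Koiran asked whether this holds for all entire functions of one variable,
and Dembner recently found a counterexample. We prove that the failure
can be as complete as possible. There is an entire function $f$ of one
variable such that $(\C,+,f)$ defines the real line, and its definable
sets are exactly the projective sets. The proof rests on a theorem about
implicit functions. A compact set is the set of all $x$ for which some
system $f_1(s)-f_2(t)=x$, $g_1(s)=g_2(t)$ of entire functions has no
solution if and only if it has logarithmic capacity zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The open disc with centre $z$ and radius $r$ is denoted by $\Delta(z,r)$,
and $\D$ is the unit disc. Capacity means logarithmic capacity. Let
$\mathcal M$ be a structure whose underlying set is $\C$. A subset of
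$\C^n$ is \emph{definable} in $\mathcal M$ if it is described by a
first-order formula, in which complex parameters may occur unless we say
otherwise. The structure is \emph{quasiminimal} if every definable subset
of $\C$ is countable or has countable complement. A set is
\emph{projective} if it is obtained from a Borel set by finitely many
projections and complements.

In 1997, Zilber conjectured that $(\C,+,\cdot,\exp)$ is quasiminimal
\cite{Zilber1997}. The opposite possibility is that this structure
defines $\R$, in which case it defines every projective set. See
\cite[p.~791]{Marker2006} and the introductions to
\cite{GallinaroKirby2024,Wilkie2024}. Quasiminimality is known for the
Liouville functions of Wilkie and Koiran
\cite{Koiran2003}, \cite[Section~3]{Kirby2023}, and for the complex powers
\cite{GallinaroKirby2024}. Koiran asked whether the complex field remains
quasiminimal when all entire functions of one variable are adjoined
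\cite{Kirby2023,Wilkie2024}.

In 2026, Dembner answered Koiran's question by constructing an entire
function $f$ for which $(\C,+,\cdot,f)$ is not quasiminimal
\cite[Theorem~1.2]{Dembner2026}. For an expansion of the complex field,
this conclusion is much weaker than the definability of $\R$. A predicate
for an uncountable algebraically closed proper subfield, for example,
destroys quasiminimality but gives a stable structure, which cannot define
$\R$. With entire functions of two variables, the real line can be defined
by means of Fatou--Bieberbach maps. An explicit example, which also uses
a predicate for $\Z$, is given in \cite{FB2026}. To our knowledge, the
case of one variable has remained open.

\medskip
\noindent\textbf{The real line problem.}
Is there an entire function $f$ of one variable such that $\R$ is
definable in $(\C,+,\cdot,f)$?
\medskip

We show that such a function exists, and that neither multiplication nor
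parameters are needed.

\begin{theorem}\label{thm:main}
There is an entire function $f\colon\C\to\C$ such that multiplication,
$\Z$, and $\R$ are definable without parameters in $(\C,+,f)$. For every
$n\geq1$, a subset of $\C^n$ is definable in $(\C,+,f)$ if and only if it
is projective.
\end{theorem}

In particular, this one function defines complex conjugation and every
entire function of any number of variables.

The analytic part of the proof concerns relations with separated
variables. Let $\alpha=(f_1,g_1)$ and $\beta=(f_2,g_2)$ be \emph{entire
curves}, that is, holomorphic maps $\C\to\C^2$. The \emph{exceptional set}
of the pair $(\alpha,\beta)$ is the set of all $x\in\C$ for which the
system
\begin{equation}\label{eq:system}
 f_1(s)-f_2(t)=x,
 \qquad g_1(s)=g_2(t)
\end{equation}
has no solution $(s,t)\in\C^2$. As $x$ approaches a point of this set,
every solution of \eqref{eq:system} tends to infinity.

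\begin{theorem}\label{thm:exceptional}
A compact set $E\subset\C$ is the exceptional set of a pair of entire
curves if and only if $E$ has capacity zero.
\end{theorem}

In 1926, Julia studied the set of all $x$ for which an entire relation
$F(x,y)=0$ has no solution. Lelong and Tsuji proved that this set has
capacity zero unless it is the whole plane, and every closed set of
capacity zero occurs. See \cite{Alexander1975,Eremenko2006}. These results
give neither half of Theorem~\ref{thm:exceptional}. The examples use
general functions of two variables. In the other direction,
\eqref{eq:system} defines a curve in $\C^3$, and a closed analytic curve
in $\C^3$ can have a bounded nonconstant coordinate.

In 2026, Nadi constructed an implicit function, defined by an entire
relation in two variables, that tends to infinity at a finite point of
every ray from its centre \cite{Nadi2026}. We follow him in sending
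solutions to infinity, and two of our steps resemble his.
Following Stephenson \cite{Stephenson1988}, he subdivides the circle of
directions so rapidly that the resulting singular set is negligible for
potential theory, although it accounts for every direction. He then
attaches a barrier function to this null set and uses it to send the
implicit function to infinity. Here a rapid subdivision produces a set
$E\subset\R$ of capacity zero such that $E+E$ contains an interval. The
barrier is an Evans potential in place of a peak function. Nadi's last
step uses the theorems of Remmert and Cartan, which do not separate the
variables. We use an alternating approximation based on a
theorem of Kusakabe \cite{Kusakabe2024}. For related results on discs
that avoid pluripolar sets, see \cite{Drinovec2004}.

Dembner's proof also uses holomorphic approximation, as well as the
observation that one entire function can encode finitely many. We have
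not compared the two constructions in detail, and we claim no priority
for the existence of some uncountable exceptional set. To define $\R$, we
need to prescribe that set exactly. Our construction gives no bound for
the growth of $f$, and it does not decide Zilber's conjecture.

Section~\ref{sec:thin} contains the construction of the set $E$. In
Section~\ref{sec:barrier}, the barrier is used to show that certain
unions of analytic discs are polynomially convex. This allows us to build
the two entire curves in Section~\ref{sec:curves}.
Theorems~\ref{thm:exceptional} and~\ref{thm:main} are proved in
Sections~\ref{sec:converse} and~\ref{sec:main-proof}. The proof of
Theorem~\ref{thm:main} does not depend on Section~\ref{sec:converse}.

\section{Construction of a set of capacity zero}\label{sec:thin}

We refer to \cite{Ransford1995} for potential theory in the plane. A
countable union of Borel sets of capacity zero has capacity zero. If $K$
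is compact and $Q$ is a monic polynomial of degree $N\geq1$, then
\begin{equation}\label{eq:chebyshev}
 \capa K\leq\max_K|Q|^{1/N}
\end{equation}
by \cite[Theorem~5.5.4]{Ransford1995}. The next lemma uses the classical
device of distributing binary digits between two sets.

\begin{lemma}\label{lem:thin}
There is a compact set $E\subset[0,1]$ of capacity zero such that
$[0,1]\subset E+E$.
\end{lemma}

\begin{proof}
Put $n_0=0$ and $n_{k+1}=4^{n_k}$. We say that a positive integer $n$
belongs to generation $k$ if $n_k<n\leq n_{k+1}$. For $j=0,1$, let $E_j$
be the compact set of all sums
\[
 \sum_{n\geq1}\delta_n2^{-n},
 \qquad \delta_n\in\{0,1\},
\]
in which $\delta_n=0$ whenever the generation of $n$ is congruent to $j$
modulo $2$. Splitting a binary expansion according to the parity of the
generations shows that $[0,1]\subset E_0+E_1$.

Let $k\equiv j\pmod 2$, and put $N=2^{n_k}$. Every point of $E_j$ is
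within $2^{-n_{k+1}}=2^{-N^2}$ of one of the points $i/N$, where
$0\leq i<N$. Therefore
\[
 \prod_{i=0}^{N-1}|x-i/N|\leq2^{-N^2}
 \qquad(x\in E_j),
\]
and \eqref{eq:chebyshev} gives $\capa E_j\leq2^{-N}$. Since $N$ can be
arbitrarily large, $E_j$ has capacity zero. Take $E=E_0\cup E_1$.
\end{proof}

\section{A polynomially convex set}\label{sec:barrier}

From now on, we identify $x\in\C$ with $(x,0)\in\C^2$ when forming sums
and intersections with subsets of $\C^2$. Thus
\[
 A+E=\{(z+e,w):(z,w)\in A,\ e\in E\}
 \qquad(A\subset\C^2,\ E\subset\C).
\]
The polynomial hull $\widehat L$ of a compact set $L\subset\C^2$ consists
of the points $a$ such that $|Q(a)|\leq\max_L|Q|$ for all polynomials $Q$.
The set $L$ is \emph{polynomially convex} if $\widehat L=L$.

Throughout this section, $\beta=(p,q)$ is a pair of polynomials whose
degrees $m=\deg p$ and $d=\deg q$ are positive and coprime, and
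$D=\overline{\Delta(0,r)}$. For $w\in\C$, let $t_1,\ldots,t_d$ be the
roots of $q(t)=w$, repeated according to multiplicity. Put
\[
 P(z,w)=\prod_{j=1}^d\bigl(z-p(t_j)\bigr).
\]
A symmetric polynomial in $t_1,\ldots,t_d$ is a polynomial in $w$. Hence
$P$ is a polynomial, and its zero set is $\beta(\C)$. For a nonempty
finite set $F\subset\C$, we also put
\[
 P_F(z,w)=\prod_{e\in F}P(z-e,w).
\]

\begin{lemma}\label{lem:roots}
Let $F\subset\C$ be finite and nonempty. For all but finitely many $w$,
the numbers $p(t_j)+e$, where $1\leq j\leq d$ and $e\in F$, are pairwise
distinct.
\end{lemma}

\begin{proof}
Write $w=u^d$ and $\omega=e^{2\pi i/d}$. Near infinity, $q$ is the $d$th
power of a conformal map. The roots can therefore be numbered so that
\[
 p(t_j)=c\,\omega^{jm}u^m(1+o(1))
 \qquad(u\to\infty),
\]
where $c\ne0$ is a constant. Since $m$ and $d$ are coprime, the numbers
$\omega^{jm}$ are distinct. It follows that $p(t_i)-p(t_j)\to\infty$ for
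$i\ne j$, and the assertion holds when $|w|$ is large. Thus the
discriminant of $P_F$ with respect to $z$ is a nonzero polynomial in $w$.
\end{proof}

We first treat finitely many translates of $\beta(D)$.

\begin{lemma}\label{lem:finite}
If $F\subset\C$ is finite and nonempty, then $L=\beta(D)+F$ is
polynomially convex.
\end{lemma}

\begin{proof}
Let $a\in\widehat L\setminus L$. Since $P_F$ vanishes on $L$, it vanishes
at $a$. Hence $a=\beta(t_0)+e_0$, where $e_0\in F$ and $|t_0|>r$. For
$k\geq0$, define a polynomial by
\[
 Q_k(z,w)=
 \Biggl(\,\prod_{e\in F\setminus\{e_0\}}P(z-e,w)\Biggr)
 \sum_{i=1}^d t_i^k\prod_{j\ne i}\bigl(z-e_0-p(t_j)\bigr).
\]
It vanishes on $\beta(\C)+e$ for every $e\in F\setminus\{e_0\}$. At the
point $\beta(t)+e_0$, we may take $t_1=t$, and then all terms with
$i\ne1$ vanish. Consequently,
\[
 Q_k(\beta(t)+e_0)=t^kQ_0(\beta(t)+e_0)
 \qquad(t\in\C).
\]
Since $a\in\widehat L$, we obtain
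\[
 |t_0|^k|Q_0(a)|\leq r^k\max_L|Q_0|
 \qquad(k\geq0),
\]
so $Q_0(a)=0$. On $\beta(\C)+e_0$ we have $Q_0=\partial P_F/\partial z$.
Thus $P_F$ and $\partial P_F/\partial z$ both vanish at $a$. By
Lemma~\ref{lem:roots}, there are only finitely many such points.

The function equal to zero near $L$ and to one near the finite set
$\widehat L\setminus L$ is holomorphic in a neighborhood of $\widehat L$.
By the Oka--Weil theorem, it is a uniform limit of polynomials on
$\widehat L$. The definition of the hull now shows that
$\widehat L\setminus L$ is empty.
\end{proof}

Two classical results allow us to pass to sets of capacity zero. Evans'
theorem states that a nonempty compact set $F\subset\C$ of capacity zero
carries a probability measure $\nu$ such that
\begin{equation}\label{eq:evans}
 v(x)=\int\log|x-e|\,d\nu(e)
\end{equation}
equals $-\infty$ at every point of $F$
\cite[Theorem~5.5.6]{Ransford1995}. By Bishop's theorem, every
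$a\in\widehat L$ has a \emph{Jensen measure} on $L$
\cite[Chapter~II, Section~2]{Gamelin1969}. This is a probability measure
$\mu$ on $L$ such that
\begin{equation}\label{eq:jensen}
 \log|Q(a)|\leq\int\log|Q|\,d\mu
\end{equation}
for all polynomials $Q$.

\begin{proposition}\label{prop:convex}
If $E\subset\C$ is a nonempty compact set of capacity zero, then
$L=\beta(D)+E$ is polynomially convex.
\end{proposition}

\begin{proof}
Let $a=(a_1,a_2)\in\widehat L$, and let $\mu$ be a Jensen measure for $a$
on $L$. Since $P$ is monic in $z$, the set
\[
 E_a=\{e\in E:P(a_1-e,a_2)=0\}
\]
is finite. Let $F$ be a nonempty compact subset of $E\setminus E_a$, and
choose $\nu$ and $v$ for $F$ as in \eqref{eq:evans}. We use the barrier
\[
 u(z,w)=\int\log|P(z-e,w)|\,d\nu(e)
       =\sum_{j=1}^d v\bigl(z-p(t_j)\bigr).
\]
The second expression shows that $u=-\infty$ on $\beta(\C)+F$. The first
shows that $u$ is bounded above on $L$ and that $u(a)$ is finite. Apply
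\eqref{eq:jensen} to the polynomials $P(z-e,w)$, and integrate with
respect to $\nu$. Since the integrand is bounded above, we may change the
order of integration to get
\[
 -\infty<u(a)\leq\int u\,d\mu.
\]
Therefore $\mu(\beta(D)+F)=0$.

The set $E\setminus E_a$ is a countable union of compact sets. It follows
that $E_a$ is nonempty and that $\mu$ is carried by
$L_a=\beta(D)+E_a$. By \eqref{eq:jensen}, the point $a$ belongs to
$\widehat{L_a}$. Lemma~\ref{lem:finite} gives $a\in L_a\subset L$.
\end{proof}

\section{Construction of two entire curves}\label{sec:curves}

A complex manifold $Y$ is an \emph{Oka manifold} if every holomorphic map
to $Y$ from a neighborhood of a compact convex set in $\C^n$ is a uniform
limit, on that set, of holomorphic maps $\C^n\to Y$. Kusakabe proved that
the complement of a compact polynomially convex set in $\C^2$ is an Oka
manifold \cite[Corollary~1.3]{Kusakabe2024}. Forstneri\v c proved that if
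$Y$ is an Oka manifold and $A$ is a compact holomorphically convex subset
of a Stein manifold $X$, then every continuous map $X\to Y$ that is
holomorphic near $A$ is a uniform limit on $A$ of holomorphic maps
$X\to Y$ \cite{Forstneric2006}. We need the following case.

\begin{lemma}\label{lem:oka}
Let $L\subset\C^2$ be compact and polynomially convex, and let
$A\subset\C$ be a finite union of pairwise disjoint closed discs. Every
holomorphic map from a neighborhood of $A$ to $\C^2\setminus L$ is a
uniform limit on $A$ of entire curves that avoid $L$.
\end{lemma}

\begin{proof}
By the maximum principle, $Y=\C^2\setminus L$ has no bounded component,
so $Y$ is connected. Enlarge the discs slightly. The given map is
null-homotopic on the boundary of each enlarged disc, and therefore
extends from their union to a continuous map $\C\to Y$. Since $A$ is
holomorphically convex in $\C$, the two theorems above apply.
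\end{proof}

The next lemma extends one curve while the other is confined to a disc.
It also creates solutions of \eqref{eq:system} over a prescribed compact
set. We write $\|\cdot\|_D$ for the supremum norm on $D$.

\begin{lemma}\label{lem:step}
Let $E\subset\C$ be a nonempty compact set of capacity zero, and let
$M\subset\C\setminus E$ be compact. Let $\alpha,\beta$ be entire curves
and let $D,D'$ be closed discs centred at zero such that
\[
 \bigl(\alpha(D)-\beta(D')\bigr)\cap E=\varnothing.
\]
For every $\eps>0$, there are entire curves
$\widetilde\alpha,\widetilde\beta$ with the following properties.
\begin{enumerate}
\item We have $\|\widetilde\alpha-\alpha\|_D<\eps$ and
$\|\widetilde\beta-\beta\|_{D'}<\eps$.

\item The set $\widetilde\alpha(\C)-\widetilde\beta(D')$ does not meet
$E$.

\item There are a closed disc $D''$ centred at zero and a number $\eta>0$
such that
\[
 M\subset\alpha^*(D'')-\beta^*(D')
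\]
for all entire curves $\alpha^*,\beta^*$ with
$\|\alpha^*-\widetilde\alpha\|_{D''}\leq\eta$ and
$\|\beta^*-\widetilde\beta\|_{D'}\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Taylor polynomial of $\beta$ and add a small multiple of
$(t^{N+1},t^N)$, where $N$ exceeds its degree. This gives a polynomial
curve $\widetilde\beta=(p,q)$ with coprime positive degrees. We take it so
close to $\beta$ on $D'$ that the second inequality in (i) holds and
\[
 L=\widetilde\beta(D')+E
\]
is disjoint from $\alpha(D)$. By Proposition~\ref{prop:convex}, the set
$L$ is polynomially convex. If $M$ is empty, Lemma~\ref{lem:oka} with
$A=D$ completes the proof. Assume that $M$ is nonempty.

Let $d=\deg q$. Choose a small open disc $\Omega\subset D'$ such that
$q(\Omega)$ contains no critical value of $q$. For $t\in\Omega$, the
points of $q^{-1}(q(t))$ are given by holomorphic functions
$t_1(t)=t,t_2(t),\ldots,t_d(t)$. If $j\geq2$, then $p(t)-p(t_j(t))$ is
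not constant. Indeed, a constant value $c$ would contradict
Lemma~\ref{lem:roots} with $F=\{0,c\}$.

Fix $x\in M$. If $t\in\Omega$ and $\widetilde\beta(t)+x\in L$, then
\[
 x+p(t)-p(t_j(t))\in E
\]
for some $j$. The case $j=1$ is excluded because $x\notin E$. For each
$j\geq2$, this condition defines a nowhere dense subset of $\Omega$,
because $E$ is closed with empty interior and a nonconstant holomorphic
function is open. Hence there are $t_x\in\Omega$ and $\rho_x>0$ such that
the map
\[
 \ell_x(\zeta)=\widetilde\beta(t_x)+(x+\rho_x\zeta,0)
\]
sends $\overline\D$ into $\C^2\setminus L$. Put
\[
 \Phi_x(\zeta,t)=\ell_x(\zeta)-\widetilde\beta(t).
\]
At $(0,t_x)$, this map has the value $(x,0)$ and the Jacobian determinant
$-\rho_xq'(t_x)\ne0$. Choose a closed ball $B_x\subset\D\times\Omega$
centred at $(0,t_x)$ on which $\Phi_x$ is injective, and define
$\eta_x>0$ by
\[
 4\eta_x=\min_{\partial B_x}|\Phi_x-(x,0)|.
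\]
By Rouch\'e's theorem in two variables, every holomorphic map
$\Phi\colon\C^2\to\C^2$ with $\|\Phi-\Phi_x\|_{B_x}\leq3\eta_x$ satisfies
\begin{equation}\label{eq:stable}
 \Delta(x,\eta_x)\times\{0\}\subset\Phi(B_x).
\end{equation}

Cover $M$ by finitely many discs $\Delta(x_i,\eta_{x_i})$, and let $\eta$
be the smallest of their radii. Choose points $c_i$ such that the discs
$\overline{\Delta(c_i,1)}$ are disjoint from $D$ and from one another.
Apply Lemma~\ref{lem:oka} to the map that equals $\alpha(s)$ near $D$ and
$\ell_{x_i}(s-c_i)$ near $\overline{\Delta(c_i,1)}$. We obtain an entire
curve $\widetilde\alpha$ that avoids $L$ and approximates this map on all
these discs with error less than $\min(\eps,\eta)$. Thus (i) and (ii)
hold.

Let $D''$ contain all the discs $\overline{\Delta(c_i,1)}$. If $\alpha^*$
and $\beta^*$ are as in (iii), then $\alpha^*(c_i+\zeta)-\beta^*(t)$
differs from $\Phi_{x_i}(\zeta,t)$ by at most $3\eta$ on $B_{x_i}$. Hence
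(iii) follows from \eqref{eq:stable}.
\end{proof}

We now extend the two curves in turn.

\begin{proposition}\label{prop:curves}
Every compact set $E\subset\C$ of capacity zero is the exceptional set of
a pair of entire curves.
\end{proposition}

\begin{proof}
If $E$ is empty, take $\alpha(s)=(s,0)$ and $\beta=0$. Otherwise, choose
compact sets $M_n$, $n\geq0$, with $M_0=\varnothing$ and
$\bigcup_nM_n=\C\setminus E$. Put $D_n'=\overline{\Delta(0,n+1)}$.
Generation $n$ of the construction consists of entire curves
$\alpha_n,\beta_n$, a closed disc $D_n\supset D_n'$ centred at zero, and
a number $\eps_n>0$. We require that
\begin{equation}\label{eq:generation}
 M_n\subset\alpha^*(D_n)-\beta^*(D_n')\subset\C^2\setminus E
\end{equation}
for all entire curves with $\|\alpha^*-\alpha_n\|_{D_n}\leq\eps_n$ and
$\|\beta^*-\beta_n\|_{D_n'}\leq\eps_n$. Consecutive generations will
satisfy $D_n\subset D_{n+1}$ and
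\begin{equation}\label{eq:convergence}
 \eps_{n+1}\leq\frac{\eps_n}2,
 \qquad
 \|\alpha_{n+1}-\alpha_n\|_{D_n}\leq\frac{\eps_n}2,
 \qquad
 \|\beta_{n+1}-\beta_n\|_{D_n'}\leq\frac{\eps_n}2.
\end{equation}
For $n=0$, take $\alpha_0\equiv(0,1)$, $\beta_0\equiv(0,0)$,
$D_0=\overline\D$, and $\eps_0=1/4$.

Suppose that generation $n$ is given. The set
$\beta_n(D_n')-\alpha_n(D_n)$ does not meet $-E$. Apply
Lemma~\ref{lem:step} with the two curves interchanged, with $-E$ in place
of $E$, with $M=\varnothing$, and with $\eps=\eps_n/4$. This gives entire
curves $\alpha^\circ,\beta^\circ$ that are within $\eps_n/4$ of
$\alpha_n,\beta_n$ on $D_n,D_n'$, respectively, and satisfy
\[
 \bigl(\alpha^\circ(D_n)-\beta^\circ(\C)\bigr)\cap E=\varnothing.
\]
We can therefore apply Lemma~\ref{lem:step} to
$\alpha^\circ,\beta^\circ$ and the discs $D_n,D_{n+1}'$, with
$M=M_{n+1}$ and $\eps=\eps_n/4$. Call the resulting curves
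$\alpha_{n+1},\beta_{n+1}$, and let $D''$ and $\eta$ be as in part (iii)
of the lemma. Choose $D_{n+1}\supset D_n\cup D_{n+1}'\cup D''$. The
compact set $\alpha_{n+1}(D_{n+1})-\beta_{n+1}(D_{n+1}')$ has positive
distance from $E$. If $\eps_{n+1}$ is smaller than half this distance and
smaller than $\min(\eta,\eps_n/2)$, then \eqref{eq:convergence} holds,
and \eqref{eq:generation} holds for generation $n+1$.

By \eqref{eq:convergence}, the two sequences converge locally uniformly
to entire curves $\alpha$ and $\beta$, and
\[
 \|\alpha-\alpha_n\|_{D_n}\leq\eps_n,
 \qquad \|\beta-\beta_n\|_{D_n'}\leq\eps_n
 \qquad(n\geq0).
\]
Thus \eqref{eq:generation} holds for $\alpha$ and $\beta$ in every
generation. The set $\alpha(\C)-\beta(\C)$ therefore contains $(x,0)$ if
and only if $x\notin E$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exceptional}}\label{sec:converse}

In view of Proposition~\ref{prop:curves}, only necessity remains. Suppose
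that the exceptional set $E$ of \eqref{eq:system} is compact and has
positive capacity. Put
\[
 S=\C\setminus E=\{f_1(s)-f_2(t):g_1(s)=g_2(t)\}.
\]
If $g_1$ is a constant $c$, then $S=f_1(\C)-f_2(g_2^{-1}(c))$. Since $S$
is uncountable, one of the two sets on the right is the range of a
nonconstant entire function and the other is nonempty. By Picard's
theorem, $E$ then has at most one point. The same argument applies to
$g_2$. Hence $g_1$ and $g_2$ are nonconstant. We shall show that $f_j$
factors through $g_j$, and this will give a contradiction.

\subsection{A continuous potential}

Let $K$ be the set of points $x$ such that every neighborhood of $x$
meets $E$ in a set of positive capacity. Then $K$ is a compact subset of
$E$, and $E\setminus K$ has capacity zero. Thus $K$ is nonempty, and every
open set that meets $K$ meets it in a set of positive capacity.

Every compact set of positive capacity carries a nonzero finite positive
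measure with continuous potential. To obtain one, restrict the
equilibrium measure to a suitable compact subset by Lusin's theorem, and
use the continuity principle \cite[Theorem~3.1.3]{Ransford1995}. Apply
this to $K\cap\overline\Omega$, where $\Omega$ runs through those discs
of a countable basis that meet $K$. Summing small multiples of the
resulting measures, we get a finite positive measure $\nu$ with support
$K$ such that
\[
 V(x)=\int\log|x-e|\,d\nu(e)
\]
is continuous on $\C$. The function $V$ is subharmonic, and it is
harmonic near $x$ if and only if $x\notin K$. It is uniformly continuous,
because its gradient is bounded outside a large disc.

\subsection{Lifts of Brownian motion}

We use the following standard facts; see
\cite[Chapters~3, 7, and~8]{MortersPeres2010} and
\cite[Chapter~V, Section~2]{RevuzYor1999}. Planar Brownian motion visits
every disc at arbitrarily large times. Almost surely, it hits a given
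compact set of positive capacity and avoids a given countable set that
does not contain its starting point. A conformal local martingale is a
time-changed planar Brownian motion, and it converges in $\C$ almost
surely on the event that its total clock is finite.

Let $w_0\in g_1(\C)\cap g_2(\C)$ be a critical value of neither function,
and let $W_T$, $T\geq0$, be Brownian motion started at $w_0$. For each
$s\in g_1^{-1}(w_0)$, there is almost surely a unique continuous path
$s_T$ such that
\begin{equation}\label{eq:lift}
 s_0=s,
 \qquad g_1(s_T)=W_T,
 \qquad g_1'(s_T)\ne0
 \qquad(T\geq0),
\end{equation}
and this path visits every disc at arbitrarily large times. To see this,
let $Z$ be Brownian motion started at $s$. It avoids the zeros of $g_1'$,
and $\int_0^\infty|g_1'(Z_T)|^2\,dT=\infty$ by recurrence. By conformal
invariance, a change of time turns $g_1(Z)$ into a Brownian motion defined
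for all $T\geq0$, and $Z$ supplies its lift.

The lift is obtained by continuing a branch of $g_1^{-1}$ along $W$.
Hence it is adapted to $W$, and It\^o's formula gives
\[
 df_1(s_T)=\frac{f_1'(s_T)}{g_1'(s_T)}\,dW_T.
\]
The same statements hold for $f_2$ and $g_2$. Linear combinations of
these processes are stochastic integrals with respect to the same $W$,
so they are conformal local martingales.

\begin{lemma}\label{lem:fibres}
The function $f_1$ is constant on $g_1^{-1}(w_0)$.
\end{lemma}

\begin{proof}
Let $s,s'\in g_1^{-1}(w_0)$ and $t\in g_2^{-1}(w_0)$, and let
$s_T,s_T',t_T$ be the corresponding lifts of $W$. The conformal local
martingales $f_1(s_T)-f_2(t_T)$ and $f_1(s_T')-f_2(t_T)$ never meet $E$.
Since $E$ has positive capacity, their clocks are almost surely finite,
and both converge. Their difference
\[
 Y_T=f_1(s_T')-f_1(s_T)
\]
therefore converges almost surely to a random point $\lambda\in\C$. We
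shall prove that $\lambda=0$.

Let $\Omega=\Delta(w_*,r)$, let $\sigma$ and $\tau$ be holomorphic
branches of $g_1^{-1}$ and $g_2^{-1}$ near $\overline\Omega$, and put
\[
 \xi=f_1\circ\sigma-f_2\circ\tau.
\]
We claim that $V(\xi+\lambda)$ is almost surely harmonic in $\Omega$. For
$w\in\Omega$ and $y\in\C$, define
\[
 \psi(w,y)=\int_{\partial\Omega}V(\xi(\zeta)+y)\,\omega(w,d\zeta)
           -V(\xi(w)+y),
\]
where $\omega(w,\cdot)$ is harmonic measure in $\Omega$. The function
$\psi$ is continuous and nonnegative. It is bounded because $V$ is
uniformly continuous. By the maximum principle, $\psi(w_*,y)=0$ implies
that $V(\xi+y)$ is harmonic in $\Omega$.

For $n\geq2$, let $a_n$ be the first time $T\geq n$ at which
$s_T\in\sigma(\overline{\Delta(w_*,r/n)})$. Let $b_n$ be the first time
after $a_n$ at which $W_T\in\partial\Omega$. These stopping times are
almost surely finite. Let $c_n$ be the smaller of $b_n$ and the first
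time after $a_n$ at which $|Y_T-Y_{a_n}|=1$. For $a_n\leq T\leq b_n$,
uniqueness of lifts gives $s_T=\sigma(W_T)$, and hence
\[
 \xi(W_T)+Y_T=f_1(s_T')-f_2(\tau(W_T))\in S.
\]
Since $V$ is harmonic on the open set $S$, the process $V(\xi(W_T)+Y_T)$
is a local martingale on this interval. Between the times $a_n$ and
$c_n$, the argument of $V$ moves by at most
$1+\diam\xi(\overline\Omega)$. The increments of the process are
therefore bounded by a constant independent of $n$. By optional stopping,
\[
 A_n=V\bigl(\xi(W_{c_n})+Y_{c_n}\bigr)-V\bigl(\xi(W_{a_n})+Y_{a_n}\bigr)
\]
has expectation zero. Compare it with
\[
 B_n=V\bigl(\xi(W_{b_n})+Y_{a_n}\bigr)-V\bigl(\xi(W_{a_n})+Y_{a_n}\bigr).
\]
Since $Y_T$ converges, almost surely $c_n=b_n$ for all large $n$, and
$A_n-B_n\to0$. Both sequences are uniformly bounded, so $\Ex B_n\to0$. On
the other hand, the strong Markov property and bounded convergence give
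\[
 \Ex B_n=\Ex\,\psi(W_{a_n},Y_{a_n})\longrightarrow\Ex\,\psi(w_*,\lambda).
\]
Thus $\psi(w_*,\lambda)=0$ almost surely, which proves the claim.

Only countably many pairs $(s,t)$ satisfy $g_1(s)=g_2(t)$ and
$g_1'(s)g_2'(t)=0$. The rest of the curve $g_1(s)=g_2(t)$ is covered by
countably many sets of the form $(\sigma,\tau)(\Omega)$. Apart from a
countable set, every $x\in S$ can therefore be written as $\xi(w)$, with
$w\in\Omega$ and $\xi'(w)\ne0$, for one of the corresponding functions
$\xi$. Almost surely, the claim holds for all these functions, and then
$V$ is harmonic near $x+\lambda$ for every such $x$. Hence the open set
$S+\lambda$ meets $K$ in a countable set, and so does not meet $K$ at
all. This means that $K-\lambda\subset E$. Every neighborhood of a point
of $K-\lambda$ meets $K-\lambda$ in a set of positive capacity, so
\[
 K-\lambda\subset K.
\]
Since $K$ is compact and nonempty, $\lambda=0$.

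The conformal local martingale $Y_T$ thus converges to zero almost
surely. The Brownian motion of which it is a time change visits zero at
a finite time, and must therefore start there. Hence $f_1(s')=f_1(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
Lemma~\ref{lem:fibres} applies to all but countably many $w_0$. Since
$g_1$ is open and $f_1$ is continuous, $f_1$ is constant on every fibre
of $g_1$. Thus $f_1=\varphi_1\circ g_1$, where $\varphi_1$ is holomorphic
on $g_1(\C)$. Interchanging the two curves replaces $E$ by $-E$, so we
also have $f_2=\varphi_2\circ g_2$, with $\varphi_2$ holomorphic on
$g_2(\C)$.

It follows that $S$ is the range of $\varphi_1-\varphi_2$ on
$g_1(\C)\cap g_2(\C)$, which is the plane with at most two points
removed. This function is nonconstant, and it is rational or has an
isolated essential singularity. In either case it omits only finitely
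many values. Hence $E$ is finite, contrary to the assumption that it has
positive capacity.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be the set in Lemma~\ref{lem:thin}. By
Proposition~\ref{prop:curves}, it is the exceptional set of a pair of
entire curves $(h_0,h_1)$ and $(h_2,h_3)$. Put $h_4(z)=\sin\pi z$. As in
\cite{Dembner2026}, we encode these functions in a single one. Define
\begin{equation}\label{eq:f}
 k_j(u)=h_j(u^2-u),
 \qquad
 f(z)=z^2+\sum_{j=0}^4z^{2j+1}k_j(z^{10}).
\end{equation}
Until the last paragraph, all definitions are made in $(\C,+,f)$ without
parameters.

Zero and subtraction are definable from addition. Since
\[
 f(z)+f(-z)=2z^2,
 \qquad 2xy=(x+y)^2-x^2-y^2,
\]
squaring and multiplication are definable.

Let $u\ne0$. The sum of $z^n$ over the ten roots of $z^{10}=u$ vanishes
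unless $n$ is divisible by ten. Therefore \eqref{eq:f} gives
\[
 10\,k_j(u)=\sum_{z^{10}=u}\frac{f(z)}{z^{2j+1}}
 \qquad(0\leq j\leq4).
\]
By quantifying over ten distinct roots, we can define the restriction of
each $k_j$ to $\C\setminus\{0\}$. For every $s\in\C$, the equation
$u^2-u=s$ has a nonzero solution. Hence
\[
 h_j(s)=v
 \quad\Longleftrightarrow\quad
 \exists u\,\bigl(u\ne0\ \wedge\ u^2-u=s\ \wedge\ k_j(u)=v\bigr),
\]
and each $h_j$ is definable. It follows that the sets
\[
 \Z=\{x:h_4(x)=0\},
 \qquad
 E=\bigl\{x:\forall s\,\forall t\,
   \bigl(h_1(s)=h_3(t)\to h_0(s)-h_2(t)\ne x\bigr)\bigr\}
\]
are definable. Since $E\subset\R$ and $[0,1]\subset E+E$, we have
\[
 \R=\Z+E+E.
\]
Thus $\R$ is definable.

With the parameter $i$, the identification of $\C^n$ with $\R^{2n}$ is
definable. Every projective subset of $\R^{2n}$ is definable with
parameters in $(\R,+,\cdot,\Z)$ \cite[Exercise~37.6]{Kechris1995}, and
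hence in $(\C,+,f)$. Conversely, addition and $f$ are continuous, so every
atomic formula defines a closed set. Finite unions, complements, and
projections of projective sets are projective. Therefore every set
definable in $(\C,+,f)$ is projective.
\end{proof}

\end{document}
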